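\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}{Algorithm}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\swap}{\mathtt{SWAP}}
\newcommand{\rate}{\mathsf{m}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}

\title{Distributed Quantum State Certification\\ with Few Coins, Feedback and Bell Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
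\maketitle

\begin{abstract}
In distributed state certification, $m$ nodes each hold one copy of a $d$-dimensional state $\rho$ and send $n_c$ bits and $n_q$ qubits to a central node, which tests whether $\rho$ equals a known state or is $\eps$-far from it. For $n_c+n_q\le\log d$, Chen, Doosti, Sweke and Wadhwa determined the public-coin complexity, and found the private-coin complexity up to a factor $\sqrt{\log d}$. We close this gap and determine the complexity for all message sizes and every number $s$ of shared random bits. It is
\[
\Theta\left(\frac{d^2}{\sqrt K\,\eps^2}+\frac{d^3}{K\,2^{s/2}\,\eps^2}\right),\qquad K=\min\{2^{n_c}4^{n_q},\ 2^{n_q}d,\ d^2\}.
\]
We also prove tight bounds in two stronger models. The public-coin rate remains optimal when the central node can measure its quantum memory and send unlimited classical feedback before each message. For $n_c+n_q\le\log d$, the entire tradeoff is unchanged when every two parties share arbitrarily many Bell pairs. All of our lower bounds follow from estimates on the Laplacian of the acceptance probability.
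\end{abstract}

\section{Introduction}

Testing whether an unknown $d$-dimensional state equals a given one takes $\Theta(d/\eps^2)$ copies if the copies can be measured together \cite{OW15,BOW19}. In a network, the copies may sit at different sites, each connected to the tester by a narrow link. Chen, Doosti, Sweke and Wadhwa \cite{CDSW26} formalized this situation, extending the classical framework of \cite{ACT20}. They showed that the number of copies depends polynomially on the dimension of the messages, and that it drops sharply when the sites share randomness.

Their results concern two extreme forms of coordination, namely none at all and an unlimited shared seed. In the first case their bounds differ by $\sqrt{\log d}$. Besides this gap, they leave open the effect of a bounded seed, of communication back to the sites, and of shared entanglement. These are instances of one question:
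\begin{center}
\emph{How does the copy complexity of distributed certification depend on the way the nodes coordinate?}
\end{center}

\subsection{Framework}

We use the model of \cite{CDSW26}, with the length of the seed as a parameter.

\begin{definition}[The $(n_c,n_q,s)$-model]
Each of $m$ nodes receives one copy of a state $\rho$ on $\mathbb C^d$. All parties see a uniform seed $r\in\{0,1\}^s$. Each node applies a quantum instrument, which may depend on $r$, and sends the resulting $n_c$ bits and $n_q$ qubits to a central node. The central node may measure all messages jointly.
\end{definition}

Local randomness is absorbed into the instruments. Thus $s=0$ is the private-coin model, and we write $s=\infty$ for the public-coin model.

\begin{definition}[Certification]
A protocol $\eps$-certifies a known state $\sigma$ if it accepts with probability at least $2/3$ when $\rho=\sigma$, and with probability at most $1/3$ when $\|\rho-\sigma\|_1\ge\eps$. The \emph{complexity} is the least $m$ for which every $\sigma$ can be $\eps$-certified.
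\end{definition}

We study two separate extensions of the model.
\begin{enumerate}
\item \emph{Feedback.} The nodes speak once each, in order. Before each message, the central node applies any instrument with finitely many outcomes to its quantum memory and announces the outcome. The next node chooses its instrument using all announcements so far. Neither the memory nor the announcements are limited in size. In particular, a node may be told all earlier classical messages.
\item \emph{Entanglement.} The parties, including the central node, initially share a finite-dimensional state independent of $\rho$ and $r$. Each node applies its instrument to its copy together with its share. In the \emph{Bell-pair model}, every two parties share any number of Bell pairs. This contains the $(n_c,n_q,R,E)$-model of \cite{CDSW26} for every $E$ and every graph. More generally, we call the shared state \emph{flat} if the share of each of the $m$ nodes is maximally mixed. GHZ states are an example.
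\end{enumerate}

\subsection{Our Results}

Throughout, $d\ge2$, $n_c+n_q\ge1$, and $0<\eps\le\eps_0$ for an absolute constant $\eps_0$. The upper bounds hold for all $\eps\le1$. Put $d_c=2^{n_c}$, $d_q=2^{n_q}$, and
\[
K=\min\{d_cd_q^2,\ d\,d_q,\ d^2\},\qquad K_*=\min\{d_cd_q^2,\ d^2\},\qquad
\rate(K,s)=\frac{d^2}{\sqrt K\,\eps^2}\max\Bigl\{1,\frac{d}{\sqrt{K2^s}}\Bigr\}.
\]
In the range $n_c+n_q\le\log_2d$ considered in \cite{CDSW26}, we have $K=K_*=2^{n_c}4^{n_q}$.

\begin{theorem}[Complexity with $s$ coins]\label{thm:coins}
For all $n_c,n_q$ and $s\in\{0,1,\dots,\infty\}$, the complexity of $\eps$-certification in the $(n_c,n_q,s)$-model is $\Theta(\rate(K,s))$.
\end{theorem}

For $s=0$ this is $\Theta(d^3/(K\eps^2))$, so the factor $\sqrt{\log d}$ in \cite{CDSW26} is unnecessary. Our protocol for this case is explicit. The seed length needed for the public-coin rate is $\log_2(d^2/K)\pm O(1)$. Until a resource saturates, one qubit of communication, two bits of communication and four shared coins all yield the same saving. Classical bits beyond the first $\log_2d-n_q$ yield none.

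\begin{theorem}[Complexity with feedback]\label{thm:feedback}
With feedback, the complexity is $\Theta\bigl(d^2/(\sqrt K\eps^2)\bigr)$ for all $n_c,n_q,s$.
\end{theorem}

Thus, up to constants, the best use of feedback is to broadcast a random seed.

\begin{theorem}[Complexity with entanglement]\label{thm:ent}
For all $n_c,n_q,s$, the complexity in the Bell-pair model is $\Theta(\rate(K_*,s))$. With public coins and arbitrary flat states, it is $\Theta\bigl(d^2/(\sqrt{K_*}\eps^2)\bigr)$.
\end{theorem}

For $n_c+n_q\le\log_2d$, Theorems~\ref{thm:coins} and~\ref{thm:ent} settle certification in the full four-parameter model of \cite{CDSW26}: the complexity depends on neither $E$ nor the graph. This contrasts with purity testing, where they show that Bell pairs and $2\log_2 d$-bit messages give an exponential saving.

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|}
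\hline
Setting & \cite{CDSW26} & This work\\
\hline
Public coins & $\Theta(d^2/\sqrt K)$ & $\Theta(d^2/\sqrt K)$\\
Private coins & $\Omega(d^3/K)$ and $O(d^3\sqrt{\log d}/K)$ & $\Theta(d^3/K)$\\
$s$ coins & open & $\Theta(d^2/\sqrt K+d^3/(K2^{s/2}))$\\
Feedback & open & $\Theta(d^2/\sqrt K)$\\
Bell pairs and $s$ coins & open & $\Theta(d^2/\sqrt{K_*}+d^3/(K_*2^{s/2}))$\\
\hline
Message sizes & $n_c+n_q\le\log_2 d$ & all\\
\hline
\end{tabular}
\caption{Complexity of distributed certification, omitting the common factor $\eps^{-2}$.}
\end{table}

\subsection{Technical Overview}

\paragraph{Testing without shared coins.}
The logarithm in \cite{CDSW26} comes from a matrix Chernoff bound for Haar-random instruments. We use a product construction instead. A node forwards some qubits untouched, measures others in one of a complete set of mutually unbiased bases, and reports the value of a single Pauli observable on the rest. The resulting $O(d^2/K)$ settings see every Pauli coefficient of $\rho-\sigma$, and $O(d/\eps^2)$ nodes per setting suffice.

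\paragraph{Testing with few coins.}
We reserve a fourth register and let the seed select a measurement on it. For a register of dimension $d_B$, we find $O(d_B^2/k)$ measurements with $2k$ outcomes each, such that every Hermitian operator is detected by most of them. This property survives tensoring with other registers, so it can be combined with the product construction.

\paragraph{Lower bound ideas.}
The quantum Ingster--Suslina method used in \cite{CDSW26} needs the messages to form a product state given $\rho$ and the seed. Feedback and entanglement both destroy this structure. We work with the acceptance probability $f(\rho)$, which is a polynomial in every model. A Brownian motion started at $I/d$ is $\eps$-far from $I/d$ after time $O(\eps^2/d^3)$. Hence, for a correct protocol, the Laplacian of $f$ has size $\Omega(d^3/\eps^2)$ somewhere near $I/d$.

To bound the Laplacian from above, we represent differentiation in one copy by an observable on the environment of that node's instrument. No later operation touches this environment, and the observable has mean zero whatever the node's side information is. Most cross terms therefore vanish, and the Laplacian is $O(dm\sqrt K)$, with $K_*$ in place of $K$ under entanglement. When the seed is short, we gain more by confining the Brownian motion to directions that no seed observes well.

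\subsection{Prior Work}

\textbf{Distributed certification:} The closest work is \cite{CDSW26}, which subsumes \cite{DSW26,Che26}. Our tester is a variant of its classical-quantum version of the estimator of \cite{BOW19}. The observation that well-spread classical labels reduce the variance is taken from there.

\textbf{Classical distributed testing:} For distributions, the tradeoff with seed length was determined in \cite{ACH+20}, and sequentially interactive protocols were treated in \cite{ACL+22}. We follow \cite{ACH+20} in spending the seed on a compression step and then running a private-coin protocol. Choosing the perturbation against the channels, or against all seeds at once, is an idea of \cite{ACT20,ACH+20}. It was brought to quantum states in \cite{LA24a}.

\textbf{Single-copy measurements:} For $n_q=0$ and $s\in\{0,\infty\}$, Theorem~\ref{thm:coins} is due to Liu and Acharya \cite{LA24b}, building on \cite{BCL20,Yu21,LA24a}. Mutually unbiased bases and Pauli observables were used for certification in \cite{Yu21,LA24b}. The adaptive lower bound $\Omega(d^{3/2}/\eps^2)$ was proved in \cite{CHLL22} using Gaussian perturbations. Recently, \cite{ADLY26} gave a framework for adaptive lower bounds under restricted measurements. These works concern classical outcomes, and we claim Theorem~\ref{thm:feedback} as new only for quantum messages.

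\textbf{Related techniques:} Cancelling cross terms by a choice of dilation is a standard device in channel estimation \cite{FI08}. The matrix $\alpha$ in Lemma~\ref{lem:dilation} is a form of the right-logarithmic-derivative Fisher information of a channel, studied in \cite{KW20}. Fisher information bounds that are uniform over well-conditioned states were used for tomography in \cite{KLMR26}. Lemma~\ref{lem:sketch} uses the small-ball method \cite{KM15} and is related to the sparsification of measurements in \cite{AL16}.

\subsection{Discussion}

Our lower bounds do not cover shared states that are not flat, feedback combined with entanglement, or nodes that speak more than once. In the first two cases the obstacle is that Lemma~\ref{lem:dilation} controls the information in a message only on average over a maximally mixed share. On the algorithmic side, the measurements selected by the seed come from the probabilistic method, and an explicit family would be desirable.

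\subsection*{Organization}
Section~\ref{s:prelim} collects standard facts. Section~\ref{s:upper} proves the upper bounds, beginning with private coins, and Section~\ref{s:lower} proves the lower bounds. Appendix~\ref{app} analyzes the estimator.

\section{Preliminaries}\label{s:prelim}

We write $\|\cdot\|_p$ for Schatten norms and omit identity factors in tensor products. Orthonormality of matrices refers to the Hilbert--Schmidt inner product. Every orthonormal basis $\{Z_b\}$ of the Hermitian matrices satisfies
\begin{equation}\label{eq:basis}
\sum_bZ_b\otimes Z_b=\swap,\qquad \sum_bZ_bYZ_b=\Tr(Y)I.
\end{equation}
In particular, the Pauli strings in dimension $N$, including $I$, satisfy $\sum_PP\otimes P=N\,\swap$.

\begin{fact}[Mutually unbiased bases \cite{WF89,KR05}]\label{f:mub}
If $N$ is a power of two, there are $N+1$ explicit orthonormal bases of $\mathbb C^N$ whose rank-one projectors $\pi_{u,i}$ satisfy $\sum_{u=1}^{N+1}\sum_{i=1}^N\pi_{u,i}\otimes\pi_{u,i}=I+\swap$. For $N=1$ we take the trivial basis twice.
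\end{fact}

\begin{fact}[{\cite[Section 4.4]{Ver18}}]\label{f:gauss}
There is an absolute constant $C_0$ such that $\E\|G\|_\infty^2\le C_0^2N$ whenever $G$ is an $N\times N$ matrix of independent standard complex Gaussians, or a standard Gaussian vector in the space of $N\times N$ Hermitian matrices.
\end{fact}

\begin{fact}[{\cite[Section 5]{LV07}}]\label{f:lc}
Sums of independent log-concave random variables are log-concave. A log-concave density on $\mathbb R$ with variance $1$ is at most $1$ everywhere.
\end{fact}

\begin{fact}[{VC theorem \cite[Section 8.3]{Ver18}}]\label{f:vc}
Take $n$ independent samples from a distribution on $\mathbb R^N$. The supremum over all half-spaces of the absolute difference between empirical and true probability has expectation $O(\sqrt{N/n})$.
\end{fact}

\section{Upper Bounds}\label{s:upper}

We begin with reductions that cost only constant factors. Padding with zeros, we assume $d=2^n$. If $n_c=0$, we use one of the qubits to carry a bit, which reduces $K$ by a factor of at most two. So assume $n_c\ge1$, and set
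\[
q=\min\{n_q,n\},\qquad c=\min\{n_c-1,\ n-q\},\qquad K'=4^q2^c\ge K/2.
\]
Our messages have $q$ qubits and $c+1$ bits. We write $\Delta=\rho-\sigma$, and recall that $\|\Delta\|_1\ge\eps$ implies $\|\Delta\|_2^2\ge\eps^2/d$.

The nodes are divided into groups of size $t$, one for each \emph{setting} $\ell$. A message consists of a label $y$, a sign $\xi\in\{\pm1\}$ and a quantum register $Q$. In setting $\ell$ its state is $\sum_{y,\xi}\proj{y,\xi}\otimes\cI_{\ell,y,\xi}(\rho)$. Given a set $\mathcal Y$ of labels chosen by the central node, define
\[
D_{\ell,y}=\sum_\xi\xi\,\cI_{\ell,y,\xi}(\Delta),\qquad
\Gamma=\sum_\ell\sum_{y\in\mathcal Y}\|D_{\ell,y}\|_2^2,\qquad
\Lambda=\sum_\ell\sum_{y\in\mathcal Y}\Bigl(\sum_\xi\Tr\cI_{\ell,y,\xi}(\rho)\Bigr)^2 .
\]
Here $\Gamma$ is the signal, and the collision probability $\Lambda$ governs the noise. The following lemma is proved in Appendix~\ref{app}.

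\begin{lemma}\label{lem:test}
For every $\Gamma_0>0$ and $t\ge2$, the central node has a test with the following guarantee. Whenever $\Lambda\le10^{-5}\,t^2\max\{\Gamma,\Gamma_0\}^2$, it accepts with probability at least $0.9$ if $\Gamma=0$, and rejects with probability at least $0.9$ if $\Gamma\ge\Gamma_0$.
\end{lemma}

\subsection{Warmup: Private-Coin Testing}

Split the input into registers $Q,C,A$ of dimensions $d_Q=2^q$, $d_C=2^c$ and $d_A=d/(d_Qd_C)$.

\begin{algo}\label{alg:private}
The settings are the pairs $(u,P)$, where $u\in[d_C+1]$ and $P$ is a Pauli string on $A$. A node in setting $(u,P)$ does the following.
\begin{enumerate}
\item Measure $C$ in the $u$th basis of Fact~\ref{f:mub}, obtaining a label $i$.
\item Measure the observable $P$ on $A$, obtaining a sign $\xi$.
\item Send $i$, $\xi$ and $Q$.
\end{enumerate}
The central node applies Lemma~\ref{lem:test}, keeping all labels.
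\end{algo}

\begin{lemma}\label{lem:frame}
Let $d_Q,d_C,d_A$ be any powers of two. For Hermitian $X$ and positive semidefinite $Y$ on $QCA$,
\[
\sum_{u,P,i}\bigl\|\Tr_{CA}[(\pi_{u,i}\otimes P)X]\bigr\|_2^2\ge d_A\|X\|_2^2,\qquad
\sum_{u,P,i}\bigl(\Tr[\pi_{u,i}Y]\bigr)^2\le2d_A^2(\Tr Y)^2 .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:basis} and Fact~\ref{f:mub}, the first sum equals
\[
d_A\Tr\bigl[X^{\otimes2}\bigl(\swap_Q\otimes(I+\swap_C)\otimes\swap_A\bigr)\bigr]=d_A\bigl(\|\Tr_CX\|_2^2+\|X\|_2^2\bigr).
\]
The second equals $d_A^2\bigl((\Tr Y)^2+\|\Tr_{QA}Y\|_2^2\bigr)$, and $\|\Tr_{QA}Y\|_2\le\Tr Y$.
\end{proof}

Taking $X=\Delta$ and $Y=\rho$ gives $\Gamma\ge d_A\|\Delta\|_2^2$ and $\Lambda\le2d_A^2$. So Lemma~\ref{lem:test} applies with $\Gamma_0=d_A\eps^2/d$ and $t=\lceil450d/\eps^2\rceil$. There are $(d_C+1)d_A^2\le2d^2/K'$ settings. Hence Algorithm~\ref{alg:private} certifies $\sigma$ with $O(d^3/(K\eps^2))$ nodes.

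\subsection{Main Proof}

The seed will select a measurement from the following family, whose construction we defer.

\begin{lemma}\label{lem:sketch}
There are absolute constants $s_0\in\mathbb N$ and $c_1>0$ with the following property. Let $k\le d_B$ be powers of two and $R=2^{s_0}d_B^2/k$. There are operators $W_{r,j}\succeq0$ on $B=\mathbb C^{d_B}$, for $r\in[R]$ and $j\in[k]$, with $\sum_jW_{r,j}\preceq I$ for each $r$, such that for every register $B'$ and every Hermitian $X$ on $BB'$,
\begin{equation}\label{eq:sketch}
\bigl\|\Tr_B[W_{r,j}X]\bigr\|_2^2\ge\frac{c_1}{k\,d_B}\|X\|_2^2
\end{equation}
holds for at least a $19/20$ fraction of the pairs $(r,j)$.
\end{lemma}

If $s<s_0$, Algorithm~\ref{alg:private} already uses $O(\rate(K,s))$ nodes. Otherwise put
\[
s'=\min\{s-s_0,\ 2(n-q)-c\},\qquad\kappa=\min\{s',c\},\qquad b=\lfloor(s'+\kappa)/2\rfloor,\qquad k=2^\kappa .
\]
Split the input into registers $Q,B,C$ of $q$, $b$ and $c-\kappa$ qubits, and a register $A$ holding the rest. These registers fit: if $\kappa=s'$ then $b=\kappa$, and if $\kappa=c$ then $b\le n-q$. We also have $k\le d_B$ and $2^{s'-1}\le d_B^2/k\le2^{s'}$. So Lemma~\ref{lem:sketch} applies, and the seed provides a uniform $r\in[R]$.

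\begin{algo}\label{alg:main}
Let $W_{r,0}=I-\sum_{j=1}^kW_{r,j}$. The settings are again the pairs $(u,P)$ for the registers $C,A$. Each node does the following.
\begin{enumerate}
\item Measure $B$ with the POVM $M_{j,+}=W_{r,j}+W_{r,0}/(2k)$, $M_{j,-}=W_{r,0}/(2k)$, where $j\in[k]$. Call the outcome $(j,\xi')$.
\item Measure $C$ and $A$ as in Algorithm~\ref{alg:private}, obtaining $(i,\xi'')$.
\item Send the label $(j,i)$, the sign $\xi'\xi''$, and $Q$.
\end{enumerate}
The central node keeps the labels with $j\in\cJ_r=\{j\in[k]:\Tr[W_{r,j}\sigma]\le4/k\}$. It applies Lemma~\ref{lem:test} with
\[
\Gamma_0=\frac{c_1d_A\eps^2}{4d_Bd},\qquad t=\Bigl\lceil\frac{C_1d\,d_B}{\sqrt k\,\eps^2}\Bigr\rceil,
\]
where $C_1$ is a large absolute constant.
\end{algo}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:coins}]
Each message has $\kappa+(c-\kappa)+1=c+1$ bits and $q$ qubits. For a given seed, let $\Delta_j=\Tr_B[W_{r,j}\Delta]$. Since $M_{j,+}-M_{j,-}=W_{r,j}$, we have $D_{(u,P),(j,i)}=\Tr_{CA}[(\pi_{u,i}\otimes P)\Delta_j]$. Lemma~\ref{lem:frame} gives
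\begin{equation}\label{eq:signal}
\Gamma\ge d_A\sum_{j\in\cJ_r}\|\Delta_j\|_2^2 .
\end{equation}

\emph{Signal.} If $\rho=\sigma$ then $\Gamma=0$. Suppose $\|\Delta\|_1\ge\eps$. By Lemma~\ref{lem:sketch} and Markov's inequality, for at least $9/10$ of the seeds, \eqref{eq:sketch} holds with $X=\Delta$ for at least $k/2$ indices $j$. Since $\sum_{j\in[k]}\Tr[W_{r,j}\sigma]\le1$, at most $k/4$ indices lie outside $\cJ_r$. For these seeds, \eqref{eq:signal} gives $\Gamma\ge\Gamma_0$.

\emph{Noise.} For any $\rho$ and any seed, let $Y_j=\Tr_B[(M_{j,+}+M_{j,-})\rho]\succeq0$. For $j\in\cJ_r$,
\[
\Tr Y_j\le\Tr[W_{r,j}\rho]+\frac1k\le\frac5k+|\Tr\Delta_j|\le\frac5k+\sqrt d\,\|\Delta_j\|_2 .
\]
Lemma~\ref{lem:frame} and \eqref{eq:signal} now yield
\[
\Lambda\le2d_A^2\sum_{j\in\cJ_r}(\Tr Y_j)^2\le\frac{100d_A^2}{k}+4d_Ad\,\Gamma .
\]
On the other hand, using $k\le d_B$ and $\eps\le1$,
\[
t^2\Gamma_0^2\ge\frac{C_1^2c_1^2}{16}\cdot\frac{d_A^2}k,\qquad t^2\Gamma_0\Gamma\ge\frac{C_1^2c_1}4\cdot d_Ad\,\Gamma .
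\]
So the hypothesis of Lemma~\ref{lem:test} holds once $C_1$ is large enough. The protocol is then correct with probability at least $0.81$.

\emph{Cost.} Since $d=d_Qd_Bd_Cd_A$ and $K'=d_Q^2kd_C$, the number of nodes is
\[
(d_C+1)d_A^2\,t=O\Bigl(\frac{d^3}{K'\eps^2}\cdot\frac{\sqrt k}{d_B}\Bigr)=O\Bigl(\frac{d^3}{K'2^{s'/2}\eps^2}\Bigr).
\]
As $2^{s'}=\min\{2^{s-s_0},d^2/K'\}$ and $K'\ge K/2$, this is $O(\rate(K,s))$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:feedback} and~\ref{thm:ent}]
With feedback, the central node announces a seed, and we apply Theorem~\ref{thm:coins}. With Bell pairs, each node teleports $\lfloor n_c/2\rfloor$ additional qubits to the central node. It then effectively sends $n_c\bmod2$ bits and $n_q'=n_q+\lfloor n_c/2\rfloor$ qubits. The value of $K$ for these sizes is at least $\min\{4^{n_q'},d^2\}\ge K_*/2$, and Theorem~\ref{thm:coins} applies. This also covers flat states, since Bell pairs are flat.
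\end{proof}

\subsection{Proof of Lemma~\ref{lem:sketch}}

Let $\eta=1/160$ and $h=d_B/k$. Draw independent $d_B\times h$ matrices $G_{r,j}$ with standard complex Gaussian entries, and put $Y_{r,j}=G_{r,j}G_{r,j}^\dagger/\sqrt h$.

First let $X$ be Hermitian on $B$ alone, with $\|X\|_2=1$ and eigenvalues $\lambda_a$. By unitary invariance, $\Tr[Y_{r,j}X]$ is distributed as $h^{-1/2}\sum_a\sum_{l\le h}\lambda_ae_{a,l}$, where the $e_{a,l}$ are independent exponential variables of mean one. This sum is log-concave with variance one. Fact~\ref{f:lc} gives $\Pr[\,|\Tr[Y_{r,j}X]|\le\eta\,]\le2\eta$.

The set $\{Y:|\Tr[YX]|\le\eta\}$ is a difference of two nested half-spaces in a real space of dimension $d_B^2$. We have $Rk=2^{s_0}d_B^2$ samples $Y_{r,j}$. Let $\delta_1$ be the supremum, over all such sets, of the absolute difference between empirical and true probability. By Fact~\ref{f:vc}, $\E\delta_1\le\eta$ for a large enough constant $s_0$.

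Next, $\sum_jG_{r,j}G_{r,j}^\dagger=G_rG_r^\dagger$ for a square Gaussian matrix $G_r$. Call $r$ \emph{bad} if $\|G_r\|_\infty^2>C_0^2d_B/\eta$. By Fact~\ref{f:gauss}, the fraction $\delta_2$ of bad seeds has mean at most $\eta$. Fix an outcome with $\delta_1+\delta_2\le2\eta$. Set $W_{r,j}=0$ for bad $r$, and $W_{r,j}=\eta\,G_{r,j}G_{r,j}^\dagger/(C_0^2d_B)$ otherwise. Then $\sum_jW_{r,j}\preceq I$. Moreover, for every Hermitian $X$ on $B$, all but a $4\eta$ fraction of the pairs satisfy
\begin{equation}\label{eq:scalar}
(\Tr[W_{r,j}X])^2\ge\frac{\eta^4}{C_0^4\,k\,d_B}\|X\|_2^2 .
\end{equation}

Finally, write a Hermitian operator on $BB'$ as $X=\sum_bX_b\otimes Z_b$, with $\{Z_b\}$ an orthonormal Hermitian basis on $B'$. Then each $X_b$ is Hermitian, $\|X\|_2^2=\sum_b\|X_b\|_2^2$, and the left side of \eqref{eq:sketch} is $\sum_b(\Tr[W_{r,j}X_b])^2$. For a uniform pair $(r,j)$, consider the sum of $\|X_b\|_2^2$ over those $b$ for which $X_b$ violates \eqref{eq:scalar}. Its mean is at most $4\eta\|X\|_2^2$, so it exceeds $\|X\|_2^2/2$ with probability at most $8\eta=1/20$. All other pairs satisfy \eqref{eq:sketch} with $c_1=\eta^4/(2C_0^4)$. \qed

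\section{Lower Bounds}\label{s:lower}

In this section $d\ge2$ is arbitrary and $\sigma=I/d$. Let $\cH$ be the real space of traceless Hermitian matrices, of dimension $D=d^2-1$. In every model, the acceptance probability is a multilinear function of the $m$ input states. Its value $f(\rho)$ on identical inputs is therefore a polynomial. For a subspace $\cW\subseteq\cH$ with orthonormal basis $X_1,\dots,X_w$, define
\[
\nabla_\cW^2f(\rho)=\sum_{a=1}^w\frac{\partial^2}{\partial x^2}f(\rho+xX_a)\Big|_{x=0}.
\]
This is twice the sum, over $a$ and $i<j$, of the multilinear function with $X_a$ in slots $i,j$ and $\rho$ elsewhere. Our starting point is that a correct protocol has a large Laplacian somewhere.

\begin{lemma}\label{lem:heat}
There are absolute constants $\eps_0,c_2>0$ such that the following holds. If a protocol $\eps$-certifies $I/d$ with $\eps\le\eps_0$, and $\dim\cW\ge D/2$, then some state $\rho\succeq I/(2d)$ satisfies $|\nabla_\cW^2f(\rho)|\ge c_2d^3/\eps^2$.
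\end{lemma}

\subsection{Main Lower Bounds}

We need two upper bounds on the Laplacian. We state them here and prove all three lemmas in Section~\ref{ss:lemmas}. Write $f=\E_rf_r$, where $f_r$ is the acceptance probability given the seed $r$.

\begin{lemma}[Simultaneous messages]\label{lem:smp}
Fix a seed $r$ in a protocol without feedback.
\begin{enumerate}
\item[(a)] If the shared state is flat, then $|\nabla_\cH^2f_r(\rho)|^2\le8d^2m^2K_*$ for every state $\rho\succeq I/(2d)$.
\item[(b)] In the Bell-pair model, there is a symmetric operator $T_r$ on $\cH$ with $0\preceq T_r\preceq I$ and $\Tr T_r\le K_*$ such that, for every $\cW$ and every state $\rho\succeq I/(2d)$,
\[
|\nabla_\cW^2f_r(\rho)|^2\le8d^2\bigl(m^2\|T_{r,\cW}\|_2^2+mK_*\bigr).
\]
Here $T_{r,\cW}$ is the compression of $T_r$ to $\cW$. Without entanglement, $K_*$ can be replaced by $K$ throughout.
\end{enumerate}
\end{lemma}

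\begin{lemma}[Feedback]\label{lem:seq}
In a protocol with feedback, $|\nabla_\cH^2f_r(\rho)|^2\le8d^2m^2K$ for every seed $r$ and every state $\rho\succeq I/(2d)$.
\end{lemma}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:coins}, \ref{thm:feedback} and~\ref{thm:ent}]
Averaging Lemma~\ref{lem:seq} over the seed and applying Lemma~\ref{lem:heat} gives $8d^2m^2K\ge c_2^2d^6/\eps^4$. This proves Theorem~\ref{thm:feedback}, and with it the case $s=\infty$ of Theorem~\ref{thm:coins}. In the same way, Lemma~\ref{lem:smp}(a) gives the bound for flat states, which includes Bell pairs with $s=\infty$.

Now let $s$ be finite and consider the Bell-pair model. Put $\lambda=\min\{1,2^{s+1}K_*/D\}$. Each $T_r$ has at most $D/2^{s+1}$ eigenvalues larger than $\lambda$. Let $\cW$ be the orthogonal complement of the corresponding eigenvectors, taken over all $2^s$ seeds. Then $\dim\cW\ge D/2$, and $\|T_{r,\cW}\|_2^2\le\lambda\Tr T_r\le\lambda K_*$ for every $r$. Lemmas~\ref{lem:heat} and~\ref{lem:smp}(b) give
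\[
m^2\lambda K_*+mK_*\ge\frac{c_2^2d^4}{8\eps^4}.
\]
Hence $m=\Omega(d^2/(\sqrt{\lambda K_*}\,\eps^2))$ or $m=\Omega(d^4/(K_*\eps^4))$. The first bound is $\Omega(\rate(K_*,s))$ by the choice of $\lambda$. So is the second, because $K_*\le d^2$ implies $\rate(K_*,s)\le d^3/(K_*\eps^2)$. Without entanglement, the same argument with $K$ in place of $K_*$ proves Theorem~\ref{thm:coins}.
\end{proof}

\subsection{Proof of Lemmas~\ref{lem:heat}, \ref{lem:smp} and~\ref{lem:seq}}\label{ss:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:heat}]
Let $(Z_u)_{u\ge0}$ be standard Brownian motion in $\cW$. Define
\[
\sqrt\tau=3200\,C_0\,\eps/d^{3/2},\qquad \beta=20\,C_0\sqrt{d\tau}=64000\,C_0^2\,\eps/d .
\]
Choose $\eps_0$ so that $\beta\le1/(2d)$. Let $\theta$ be the first time at which $\|Z_u\|_\infty=\beta$. For $u\le\theta$, the matrix $I/d+Z_u$ is a state and is at least $I/(2d)$.

Adding an independent Brownian motion in the orthogonal complement of $\cW$ gives Brownian motion in the space of all Hermitian matrices. By Jensen's inequality and Fact~\ref{f:gauss}, $\E\|Z_\tau\|_\infty\le C_0\sqrt{d\tau}$. Doob's inequality for the submartingale $\|Z_u\|_\infty$ then gives $\Pr[\theta\le\tau]\le1/20$.

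The variable $\|Z_\tau\|_2^2/\tau$ is chi-squared with $w\ge\max\{2,3d^2/8\}$ degrees of freedom. By the Chernoff bound, it is below $w/60$ with probability at most $(e/60)^{w/2}<1/20$. So with probability at least $9/10$ we have $\theta>\tau$ and
\[
\|Z_\tau\|_1\ge\frac{\|Z_\tau\|_2^2}{\|Z_\tau\|_\infty}\ge\frac{d^2\tau}{160\beta}=\eps .
\]
Correctness therefore gives $\E f(I/d+Z_{\tau\wedge\theta})\le\frac9{10}\cdot\frac13+\frac1{10}=\frac25$, while $f(I/d)\ge\frac23$. By It\^o's formula,
\[
\frac4{15}\le\Bigl|\frac12\,\E\int_0^{\tau\wedge\theta}\nabla_\cW^2f(I/d+Z_u)\,du\Bigr|\le\frac\tau2\max_{\rho\succeq I/(2d)}|\nabla_\cW^2f(\rho)| .
\]
Since $\tau=\Theta(\eps^2/d^3)$, the lemma follows.
\end{proof}

The other two lemmas rest on a description of a single node. Let $A$ be its input register, $E$ its share, and $CQ$ its message, with $\dim C=d_c$ and $\dim Q=d_q$. The case $d_E=\dim E=1$ means that there is no entanglement. Fix an orthonormal basis $X_1,\dots,X_D$ of $\cH$.

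\begin{lemma}\label{lem:dilation}
For every instrument $\cI$ from $AE$ to $CQ$ there is a real-bilinear map $\gamma$ from $\cH\times\cH$ to operators on $E$, whose block matrix $\gamma=(\gamma(X_a,X_b))_{ab}$ satisfies
\[
0\preceq\gamma\preceq I,\qquad\Tr\gamma\le d_EK_*,\qquad\text{and}\quad\Tr\gamma\le K\ \text{ if }d_E=1 .
\]
Moreover, for every state $\rho\succeq I/(2d)$ there are an isometry $V:E\to CQF$ and Hermitian operators $L_a$ on $F$ such that:
\begin{enumerate}
\item[(i)] $\cI(\rho\otimes Y)=\Tr_F[VYV^\dagger]$ and $\cI(X_a\otimes Y)=\Tr_F[L_aVYV^\dagger]$ for every operator $Y$ on $E$;
\item[(ii)] $V^\dagger L_aV=0$;
\item[(iii)] the block matrix $\alpha=(V^\dagger L_aL_bV)_{ab}$ satisfies $0\preceq\alpha\preceq2d\,\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Construction.} Let $J_{c,l}:AE\to Q$ be Kraus operators for the branch of $\cI$ with classical output $c$. Then
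\[
U=\sum_{c,l}\ket c_C\otimes J_{c,l}\otimes\ket{c,l}_G
\]
is an isometry with $\cI(\cdot)=\Tr_G[U\cdot U^\dagger]$. Let $A'$ be a copy of $A$, let $\ket\Omega=\sum_i\ket i_A\ket i_{A'}$, and put $V_0=U(\ket\Omega\otimes I_E)$. This maps $E$ to $CQGA'$.

Let $F\subseteq GA'$ be the span of the vectors $\langle c,x|_{CQ}V_0\ket z_E$, over basis vectors $c,x,z$ of $C,Q,E$. Let $\Pi$ be the projector onto $F$. Then $\dim F\le d_cd_qd_E$ and $\Pi V_0=V_0$. Write $\phi(X)$ for the compression of $I_G\otimes X^\top_{A'}$ to $F$. Since $\Tr_{A'}[X^\top_{A'}\proj\Omega]=X$,
\[
\cI(X\otimes Y)=\Tr_F[\phi(X)V_0YV_0^\dagger].
\]
We have $\phi(\rho)\succeq I_F/(2d)$, so we may define
\[
V=\phi(\rho)^{1/2}V_0,\qquad L_a=\phi(\rho)^{-1/2}\phi(X_a)\phi(\rho)^{-1/2},\qquad\gamma(X,X')=V_0^\dagger\phi(X)\phi(X')V_0 .
\]
Item (i) follows from cyclicity of the trace over $F$. Taking traces in (i), and using that $\cI$ preserves trace, gives $V^\dagger V=I$ and (ii). Item (iii) holds because $\alpha_{ab}=V_0^\dagger\phi(X_a)\phi(\rho)^{-1}\phi(X_b)V_0$ and $0\preceq\phi(\rho)^{-1}\preceq2dI$.

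\emph{Bounds on $\gamma$.} We have $\gamma_{ab}=V_0^\dagger X_a^\top\Pi X_b^\top V_0$. Replacing $\Pi$ by $I$ gives the blocks $\Tr[X_aX_b]I_E=\delta_{ab}I_E$. Thus $0\preceq\gamma\preceq I$ and $\Tr\gamma\le d_Ed^2$. Adding the nonnegative term for $X_0=I/\sqrt d$ and using \eqref{eq:basis} on $A'$, we also obtain
\[
\Tr\gamma\le\sum_{a=0}^D\Tr[\Pi X_a^\top V_0V_0^\dagger X_a^\top]=\Tr[\Pi(\Theta_G\otimes I_{A'})],\qquad\text{where }\Theta_G=\Tr_{CQ}[UU^\dagger].
\]
The projector $UU^\dagger$ is at most $\sum_{c,l}\proj c\otimes I_Q\otimes\proj{c,l}$. Hence $\Theta_G\preceq d_qI$, and $\Tr\gamma\le d_q\dim F\le d_Ed_cd_q^2$.

If $d_E=1$, then $\langle c,x|V_0=\sum_l\ket{c,l}\otimes J_{c,l}^\top\ket x$. So $\Pi\preceq\sum_{c,l}\proj{c,l}\otimes\Pi_{c,l}$, where $\Pi_{c,l}$ projects onto the range of $J_{c,l}^\top$ and has rank at most $d_q$. This gives the remaining bound $\Tr\gamma\le d_q\Tr\Theta_G=d_qd$.
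\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:smp}]
Choose the basis of $\cH$ so that its first $w$ elements span $\cW$, taking $\cW=\cH$ in part (a). All sums over $a,b$ below run over $[w]$. Giving a purification to the central node, we may assume that the shared state is a unit vector $\psi$ on $E_0E_1\cdots E_m$, where $E_0$ is the central node's share.

Apply Lemma~\ref{lem:dilation} to each node $i$, and put
\[
\Psi=(V^1\otimes\dots\otimes V^m)\psi,\qquad H=2\sum_{i<j}\sum_aL_a^iL_a^j .
\]
Let $0\preceq M\preceq I$ be the accepting POVM element, which acts on $E_0$ and the messages. By (i), $\nabla_\cW^2f_r(\rho)=\langle\Psi|M\otimes H|\Psi\rangle$. This has absolute value at most $\|H\Psi\|$.

Expand $\langle\Psi|H^2|\Psi\rangle$. In a term coming from two different pairs of nodes, some node appears exactly once, so the term vanishes by (ii). Therefore
\[
\|H\Psi\|^2=2\sum_{i\ne j}\sum_{a,b}\langle\psi|\alpha_{ab}^i\otimes\alpha_{ab}^j|\psi\rangle .
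\]
The inner sum is the quadratic form of $\alpha^i\otimes\alpha^j$ at the vector $\sum_a\ket{a,a}\otimes\psi$. The tensor product is monotone on positive semidefinite matrices, so (iii) gives
\begin{equation}\label{eq:pairs}
|\nabla_\cW^2f_r(\rho)|^2\le8d^2\sum_{i\ne j}g_{ij},\qquad g_{ij}=\sum_{a,b}\langle\psi|\gamma_{ab}^i\otimes\gamma_{ab}^j|\psi\rangle .
\end{equation}

\emph{Part (a).} By the same monotonicity and $\gamma^j\preceq I$, we have $g_{ij}\le\sum_a\langle\psi|\gamma_{aa}^i|\psi\rangle$. For a flat state this equals $\Tr\gamma^i/d_{E_i}\le K_*$.

\emph{Part (b).} Now $E_i=\bigotimes_{j\ne i}E_{ij}$, where $j$ may be $0$, and $\psi$ is a product of maximally entangled states on the pairs $E_{ij}E_{ji}$. Write $\tr$ for the normalized trace and $\|Z\|_{\tr}^2=\tr[Z^\dagger Z]$. Let $T^i$ be the $D\times D$ matrix with entries $\tr\gamma^i_{ab}$. It satisfies $0\preceq T^i\preceq I$ and $\Tr T^i\le K_*$, and so does its transpose. Hence so does the entrywise real part
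\[
T_r=\frac1m\sum_i\operatorname{Re}T^i .
\]
As an operator on $\cH$, $T_r$ depends on neither $\rho$ nor the basis.

Let $Z_{ab}^{ij}$ be the operator on $E_{ij}$ obtained from $\gamma_{ab}^i-T_{ab}^iI$ by taking the normalized trace over all other factors of $E_i$. Tensored with the identity, it is the orthogonal projection of $\gamma_{ab}^i$ onto the traceless operators acting only on $E_{ij}$. These subspaces are orthogonal for different $j$. Thus, for each $i$,
\begin{equation}\label{eq:monogamy}
\sum_{j\ne i}\sum_{a,b}\|Z_{ab}^{ij}\|_{\tr}^2\le\sum_{a,b}\|\gamma_{ab}^i\|_{\tr}^2\le\frac{\Tr[(\gamma^i)^2]}{d_{E_i}}\le K_* .
\end{equation}
The marginal of $\psi$ on $E_iE_j$ is maximally entangled on $E_{ij}E_{ji}$ and maximally mixed on the remaining factors. Consequently
\[
\langle\psi|\gamma_{ab}^i\otimes\gamma_{ab}^j|\psi\rangle=T_{ab}^iT_{ab}^j+\tr\bigl[(Z_{ab}^{ij})^\top Z_{ab}^{ji}\bigr].
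\]
The last term has modulus at most $\frac12(\|Z_{ab}^{ij}\|_{\tr}^2+\|Z_{ab}^{ji}\|_{\tr}^2)$. By \eqref{eq:monogamy}, these terms contribute at most $mK_*$ to $\sum_{i\ne j}g_{ij}$.

For the first terms, note that $\sum_{a,b}(T_{ab}^i)^2\ge0$, since it is the trace of a positive semidefinite matrix times its transpose. Therefore
\[
\sum_{i\ne j}\sum_{a,b}T_{ab}^iT_{ab}^j\le\sum_{a,b}\Bigl(\sum_iT_{ab}^i\Bigr)^2\le m^2\|T_{r,\cW}\|_2^2 .
\]
The last step uses that the middle sum is real and that $\operatorname{Re}(z^2)\le(\operatorname{Re}z)^2$. Substituting into \eqref{eq:pairs} proves (b). Without entanglement every $d_{E_i}$ equals $1$, so $\Tr\gamma^i\le K$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:seq}]
By letting the central node keep its ancillas, we may assume that its memory starts in a pure state $\Psi_\emptyset$ and that each announcement corresponds to a single Kraus operator. For a history $y=(y_1,\dots,y_i)$ of announcements, let $R_y$ be the operator producing $y_i$. Then $\sum_{y_i}R_y^\dagger R_y=I$.

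Apply Lemma~\ref{lem:dilation}, with $d_E=1$, to the instrument that node $i$ uses on history $y$. We get a unit vector $v_y$ on its message and an environment $F_i$, and operators $L_a^i$ on $F_i$. We suppress the dependence of $F_i$ and $L_a^i$ on $y$. The vectors $L_a^iv_y$ are orthogonal to $v_y$. Their Gram matrix has norm at most $2d$ and trace at most $2dK$. Define
\[
\Phi_y=R_y\Psi_{y_{<i}},\qquad\Psi_y=\Phi_y\otimes v_y,\qquad S_a^i=\sum_{l\le i}L_a^l,\qquad H^i=H^{i-1}+2\sum_aS_a^{i-1}L_a^i ,
\]
with $S^0_a=H^0=0$. In $\Psi_y$ the new message is regarded as part of the memory. For each length $i$ we have $\sum_y\|\Phi_y\|^2=\sum_y\|\Psi_y\|^2=1$. Summing over histories of length $i$, put
\[
u_i=\sum_y\sum_a\|S_a^i\Psi_y\|^2,\qquad h_i=\sum_y\|H^i\Psi_y\|^2 .
\]
Let $M_y$ be the final accepting element on history $y$. The protocol never acts on the environments, so (i) gives
\[
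\nabla_\cH^2f_r(\rho)=\sum_y\langle\Psi_y|M_y\otimes H^m|\Psi_y\rangle .
\]
By Cauchy--Schwarz, the square of this quantity is at most $h_m$.

To bound $h_m$, we use the decompositions
\begin{align*}
S_a^i\Psi_y&=S_a^{i-1}\Phi_y\otimes v_y+\Phi_y\otimes L_a^iv_y,\\
H^i\Psi_y&=H^{i-1}\Phi_y\otimes v_y+2\sum_aS_a^{i-1}\Phi_y\otimes L_a^iv_y .
\end{align*}
In each line the two summands are orthogonal. The trace and norm bounds on the Gram matrix give, respectively,
\begin{align*}
\sum_a\|S_a^i\Psi_y\|^2&\le\sum_a\|S_a^{i-1}\Phi_y\|^2+2dK\|\Phi_y\|^2,\\
\|H^i\Psi_y\|^2&\le\|H^{i-1}\Phi_y\|^2+8d\sum_a\|S_a^{i-1}\Phi_y\|^2 .
\end{align*}
The operators $S_a^{i-1}$ and $H^{i-1}$ act on earlier environments and do not depend on $y_i$. They commute with $R_y$, so summing over $y_i$ removes $R_y$ from each squared norm. We obtain
\[
u_i\le u_{i-1}+2dK,\qquad h_i\le h_{i-1}+8d\,u_{i-1},\qquad u_0=h_0=0 .
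\]
Thus $u_i\le2dKi$ and $h_m\le16d^2K\binom m2\le8d^2m^2K$.
\end{proof}

\appendix
\section{Estimator Analysis}\label{app}

We prove Lemma~\ref{lem:test}, adapting the variance calculations of \cite{BOW19,CDSW26} to signs and discarded labels.

First consider a single setting and drop the index $\ell$. Let $\{Z_b\}$ be an orthonormal Hermitian basis on $Q$. For $\nu=(y,b)$ with $y\in\mathcal Y$, define
\[
F_\nu=\sum_\xi\xi\,\proj{y,\xi}\otimes Z_b .
\]
Let $\mu_\nu$ and $\mu_\nu'$ be its means on inputs $\rho$ and $\sigma$, and put $\delta_\nu=\mu_\nu-\mu'_\nu=\Tr[Z_bD_y]$. Then $\sum_\nu\delta_\nu^2=\Gamma$. The central node knows $\mu'$ and measures the observable
\[
\widehat\Gamma=\binom t2^{-1}\sum_{i<j}\sum_\nu(F_\nu-\mu_\nu')^{(i)}(F_\nu-\mu_\nu')^{(j)},
\]
where superscripts indicate messages. Set $\bar F_\nu=F_\nu-\mu_\nu$, $G=\sum_\nu\delta_\nu\bar F_\nu$ and $\bar S=\sum_\nu\bar F_\nu\otimes\bar F_\nu$. Then
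\[
\widehat\Gamma-\Gamma=\frac2t\sum_iG^{(i)}+\binom t2^{-1}\sum_{i<j}\bar S^{(ij)} .
\]
Every term has mean zero. So does the product of any two distinct terms, because some message then carries exactly one centered factor. Hence $\widehat\Gamma$ is unbiased, and its variance is at most $4\E[G^2]/t+4\E[\bar S^2]/t^2$.

Each label in $\mathcal Y$ has probability at most $\sqrt\Lambda$, so
\[
\E[G^2]\le\E\Bigl[\Bigl(\sum_\nu\delta_\nu F_\nu\Bigr)^2\Bigr]=\sum_{y\in\mathcal Y}\sum_\xi\Tr[\cI_{y,\xi}(\rho)D_y^2]\le\sqrt\Lambda\,\Gamma .
\]
The operator $S=\sum_\nu F_\nu\otimes F_\nu$ differs from $\bar S$ by terms acting on at most one message. These are uncorrelated with $\bar S$, so $\E[\bar S^2]\le\E[S^2]$. By \eqref{eq:basis}, $S^2$ is the projector onto the event that the two labels coincide and lie in $\mathcal Y$. Thus $\E[S^2]=\Lambda$, and
\[
\operatorname{Var}[\widehat\Gamma]\le\frac{4\sqrt\Lambda\,\Gamma}t+\frac{4\Lambda}{t^2}.
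\]
Estimates from different settings are independent. Their sum, again denoted $\widehat\Gamma$, therefore obeys the same bound with the totals $\Gamma$ and $\Lambda$.

The test accepts if and only if $\widehat\Gamma<\Gamma_0/2$. When $\Gamma=0$ or $\Gamma\ge\Gamma_0$, an error requires $|\widehat\Gamma-\Gamma|\ge\frac12\max\{\Gamma,\Gamma_0\}$. Under the hypothesis of the lemma, Chebyshev's inequality bounds the probability of this by $16\cdot10^{-5/2}+16\cdot10^{-5}<0.1$. \qed

\end{document}
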